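\documentclass[10pt]{amsart}
\usepackage{fullpage,url,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\numberwithin{equation}{section}
\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat{\ZZ}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calN}{\mathcal N}
\newcommand{\calX}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Hg}{H_{\mathrm{geo}}}
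\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\der}{{\mathrm{der}}}
\newcommand{\scon}{{\mathrm{sc}}}
\newcommand{\tors}{{\mathrm{tors}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\inv}{inv}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{The exact index of Galois images in families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian scheme over a non-empty open subvariety $U$ of $\PP^n_K$, with $K$ a number field. Zywina proved that for almost all $u\in U(K)$, the adelic Galois image of the fiber $A_u$ has bounded index in the monodromy group of the family. We replace this bound by an equality, for every family and every number field. The boundary of $U$ gives a multiplicative invariant of $u$ with values in a finite abelian group. This invariant forces a lower bound on the index of every fiber, and almost all fibers attain the bound. When the generic fiber satisfies the Mumford--Tate conjecture, we show that the invariant is controlled by a Tate--Shafarevich group, and we give a formula for the index in the Hodge-maximal case. The invariant cannot be removed: in contrast with the case of big monodromy, there is a family over $\QQ$ in which two different indices each occur for a positive proportion of the fibers.
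\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\CC$ be a number field, let $U$ be a non-empty open subvariety of $\PP^n_K$ with $n\geq 1$, and let $A\to U$ be an abelian scheme of relative dimension $g\geq 1$. The torsion of $A$ gives a representation $\rho_A\colon \pi_1(U)\to\GL_{2g}(\Zhat)$. Its specialization at a point $u\in U(K)$ is the representation $\rho_{A_u}$ of $\Gal_K:=\Gal(\Kbar/K)$ on the torsion of the fiber $A_u$. Set
\[
H:=\rho_A(\pi_1(U)),\qquad \Hg:=\rho_A(\pi_1(U_\Kbar)),\qquad H_u:=\rho_{A_u}(\Gal_K).
\]
The subgroup $H_u\subseteq H$ is well defined up to conjugacy and satisfies $H_u\Hg=H$. Therefore,
\[
[H:H_u]=[\Hg:H_u\cap\Hg].
\]
We order $\PP^n(K)$ by absolute multiplicative height, and \defi{almost all} will mean all points outside a set of density $0$. Zywina \cite[Theorem~1.1]{Zyw19} proved that there is a constant $C$ with $[H:H_u]\leq C$ for almost all $u\in U(K)$, and left open the optimal value of $C$. Our goal is to describe the index itself.

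The answer involves the boundary of $U$. Choose representatives $D_1,\dots,D_s$ for the $\Gal_K$-orbits of irreducible hypersurfaces of $\PP^n_\Kbar$ that are disjoint from $U_\Kbar$. Let $E_i$ be the field of definition of $D_i$ over $K$, and let $f_i\in E_i[x_0,\dots,x_n]$ be an irreducible form defining $D_i$. Put $E:=\prod_i E_i$. A vector $\tilde u\in K^{n+1}$ that represents a point of $U(K)$ then gives an element
\[
f(\tilde u):=(f_1(\tilde u),\dots,f_s(\tilde u))\in E^\times.
\]
Our main theorem has no hypothesis on $A$ or $K$.

\begin{thm}\label{T:main}
There is a subgroup $\calN\subseteq E^\times$ of finite index such that the class $c(u)\in E^\times/\calN$ of $f(\tilde u)$ depends only on $u$, and for each $c\in E^\times/\calN$ there is an open subgroup $N_c$ of $\Hg$, normal in $H$ and with $\Hg/N_c$ abelian, such that the following hold.
\begin{enumerate}[\upshape(i)]
\item For every $u\in U(K)$, we have $H_u\cap \Hg\subseteq N_{c(u)}$ and hence $[H:H_u]\geq[\Hg:N_{c(u)}]$.
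\item For almost all $u\in U(K)$, we have $H_u\cap\Hg=N_{c(u)}$ and hence
\[
[H:H_u]=[\Hg:N_{c(u)}].
\]
\end{enumerate}
\end{thm}

So almost every fiber has the smallest index among all the fibers with the same invariant $c(u)$. The groups $\calN$ and $N_c$ are defined in \S\ref{SS:definitions}. The dependence on $c(u)$ disappears if we keep the same fibers but pass to a suitable open subgroup of $\Gal_K$.

\begin{cor}\label{C:potential}
There are an integer $C_A\geq1$, divisible by each $[\Hg:N_c]$, and a finite extension $K_1/K$ with the following property. For any finite Galois extension $K'/K$ containing $K_1$, we have
\[
[\rho_A(\pi_1(U_{K'})):\rho_{A_u}(\Gal_{K'})]\geq C_A
\]
for every $u\in U(K)$, with equality for almost all $u\in U(K)$.
\end{cor}

\subsection{Computing the index}\label{SS:computing}

For an abelian group $X$, write $X^\vee:=\Hom(X,\QQ/\ZZ)$. Let $B$ be the abelianization of $\Hg$. We will see that $B$ is finite. It is a $\Gal_K$-module through the natural surjection $\Gal_K\to H/\Hg$, and Kummer theory gives a homomorphism $\kappa\colon E^\times\to H^1(K,B)$, cf.~\S\ref{SS:Kummer}.

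Let $G$ be the Mumford--Tate group of the generic fiber of $A$, taken with respect to a $K$-embedding $K(U)\subseteq\CC$. Let $F$ be its reflex field, i.e., the field of definition of the conjugacy class of the Hodge cocharacter. Let $P$ be the algebraic fundamental group of $G$, i.e., the cocharacter lattice modulo the coroot lattice; it is a $\Gal_\QQ$-module. The Hodge cocharacter gives an element $\mu\in P$ fixed by $\Gal_F$. Define
\[
\Lambda:=\ZZ[\Gal_\QQ]\cdot\mu,\qquad Q:=P/\Lambda,\qquad \calI:=\ZZ[\Gal_\QQ]\otimes_{\ZZ[\Gal_K]}B^\vee.
\]
The group $Q$ is finite. It is trivial precisely when the generic fiber is \defi{Hodge-maximal}, cf.~\cite[\S2]{CM20}.

We call $\chi\in B^\vee$ \defi{admissible} if there is a homomorphism $j_\chi\colon\Lambda\to\calI$ of $\Gal_\QQ$-modules with $j_\chi(\mu)=1\otimes\chi$. For such $\chi$, Shapiro's lemma and the exact sequence $0\to Q^\vee\to P^\vee\to\Lambda^\vee\to0$ give a homomorphism
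\[
o_\chi\colon E^\times\xrightarrow{\ \kappa\ }H^1(K,B)=H^1(\QQ,\calI^\vee)\xrightarrow{\ j_\chi^*\ }H^1(\QQ,\Lambda^\vee)\longrightarrow H^2(\QQ,Q^\vee).
\]
Let $\Sha^2(\QQ,Q^\vee)\subseteq H^2(\QQ,Q^\vee)$ be the finite group of classes that are trivial at every place.

\begin{thm}\label{T:formula}
Suppose that the generic fiber of $A$ satisfies the Mumford--Tate conjecture.
\begin{enumerate}[\upshape(i)]
\item The integer $C_A$ is the number of admissible $\chi$ with $o_\chi(E^\times)\subseteq\Sha^2(\QQ,Q^\vee)$. The group $\calN$ contains the intersection of the kernels of these $o_\chi$.
\item If $\Sha^2(\QQ,Q^\vee)=0$, then $\calN=E^\times$ and almost all $u\in U(K)$ satisfy
\[
[H:H_u]=\min_{v\in U(K)}[H:H_v].
\]
\item If $Q=0$, then this minimum is the number of admissible $\chi$ for which the extension
\[
1\to \Hg/J_\chi\to H/J_\chi\to H/\Hg\to1
\]
splits, where $J_\chi$ is the largest normal subgroup of $H$ contained in the kernel of $\chi\colon\Hg\to\QQ/\ZZ$.
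\item If $K\not\subseteq F$, then $H_u=H$ for almost all $u\in U(K)$.
\end{enumerate}
\end{thm}

\begin{remark}
The hypothesis holds as soon as one closed fiber satisfies the Mumford--Tate conjecture, for example when one fiber has complex multiplication. Indeed, by the theorem of the fixed part, $G$ is generated by the connected algebraic monodromy group and the Mumford--Tate group of any one fiber. A proof of the conjecture has been announced in \cite{Ope26}. We do not use it, and the other theorems of this paper do not involve the conjecture.
\end{remark}

\begin{example}
Take $K=\QQ$ and $A=\calE\times\calE_0$, where $\calE$ is the two-parameter family $y^2=x^3+ax+b$ and $\calE_0/\QQ$ is a fixed elliptic curve with complex multiplication by an order of a field $k$. Then $P=\Lambda=\ZZ[\Gal(k/\QQ)]$, $\Hg=\SL_2(\Zhat)$ and $B\cong\mu_{12}$. A character is admissible exactly when it is fixed by $\Gal_k$, and $H\to H/\Hg$ splits since the determinant of $\GL_2$ does. So for almost all fibers, the index is the number of roots of unity in $k$.
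\end{example}

\subsection{Families with no generic index}

One might expect that the index is always constant on a set of density $1$, and that the exceptions can be counted with a power saving. Both statements are false.

\begin{thm}\label{T:examples}
Let $K=\QQ(\sqrt3,\sqrt{13\cdot17\cdot43})$.
\begin{enumerate}[\upshape(i)]
\item There is an abelian scheme over $\GG_{m}\subseteq\PP^1_K$ such that for every $u\in K^\times$,
\[
[H:H_u]=\begin{cases}2&\text{if $u^2$ is a norm from $K(\sqrt{13},\sqrt{17})$,}\\ 1&\text{otherwise.}\end{cases}
\]
Each of the two cases occurs on a set of positive lower density.
\item There is an abelian scheme over an open subvariety of $\PP^4_\QQ$ for which each of the indices $8$ and $16$ occurs on a set of positive lower density.
\item There is an abelian scheme over $\GG_m\subseteq\PP^1_K$ with $H_u=H$ for almost all $u$, such that $H_u\neq H$ for $\gg x^8/(\log x)^2$ of the $\asymp x^8$ points of height at most $x$.
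\end{enumerate}
\end{thm}

In (i), the element $u^2$ is always a norm at every place. The index thus detects a failure of the Hasse norm principle.

We do not determine the densities of the sets $\{u:c(u)=c\}$ in general. Pulling back the family in (i) by a polynomial shows that this would require understanding the signs of a multiplicative function at polynomial arguments.

\subsection{Some earlier results}

Serre \cite[Proposition~22]{Ser72} observed that the adelic image of an elliptic curve over $\QQ$ lies in a subgroup of index $2$ of $\GL_2(\Zhat)$, because the square root of the discriminant lies in a cyclotomic field. Jones \cite{Jon10}, building on work of Duke, proved that the index is exactly $2$ for almost all curves. Zywina \cite{Zyw10} treated the other number fields.

Landesman, Swaminathan, Tao and Xu \cite[Theorem~1.1]{LSTX19} considered non-isotrivial principally polarized families with $H$ open in $\GSp_{2g}(\Zhat)$. They proved, with an error term, that almost all fibers have index $1$ if $K\neq\QQ$, and have index equal to that of the commutator subgroup of $H$ in $H\cap\operatorname{Sp}_{2g}(\Zhat)$ if $K=\QQ$. This is the case $G=\GSp_{2g}$ and $P=\Lambda=\ZZ$ of Theorem~\ref{T:formula}.

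For arbitrary families, Cadoret \cite{Cad15} proved that the index is finite outside a thin set. The closest result to ours is Zywina's upper bound \cite{Zyw19}, which is an essential input here. Hodge-maximality was introduced by Serre and studied by Wintenberger. Cadoret and Moonen \cite{CM20} used Deligne's reciprocity law for Shimura varieties to show that Hodge-maximality and the Mumford--Tate conjecture together imply an adelic open image theorem. We use the reciprocity law in a similar way.

\subsection{Overview}

Let $K_\infty$ be the field of constants in the torsion field of the generic fiber. In \S\ref{S:characters}, we reduce the problem to deciding when certain radicals of monomials in $f(\tilde u)$ lie in $K_\infty$. With big monodromy, $K_\infty$ is essentially the cyclotomic extension of $K$. In general, its abelian part depends on the $\ell$-adic monodromy groups, and we have to compare these for different $\ell$.

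The key step is a dichotomy proved in \S\ref{S:radicals}. Either all the radicals in question lie in one finite extension of the torsion field, or there is a local obstruction at a set of primes whose reciprocals have divergent sum. To pass from most primes $\ell$ to all of them, we use the roots of a Frobenius element in its Frobenius torus; these form a finite scheme over $\QQ$ that does not depend on $\ell$. A sieve then gives Theorem~\ref{T:main} in \S\ref{S:main proof}. We prove Theorems~\ref{T:formula} and~\ref{T:examples} in \S\ref{S:formula proof} and \S\ref{S:examples proof}.

\subsection{Notation}

Homomorphisms of topological groups are continuous, and $X'$ denotes the closed commutator subgroup of a profinite group $X$. For a connected reductive group $G$, we write $G^\der$ for its derived group and $G^\scon$ for the simply connected cover of $G^\der$. The adeles and finite adeles of $\QQ$ are $\AA$ and $\AA_f$.

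Let $E$ be a finite product of number fields. A \defi{prime} $w$ of $E$ is a finite place of one of its factors. If $w$ lies over $\ell$, it has \defi{degree one} when $E_w=\QQ_\ell$. An element of $E^\times$ is \defi{$w$-simple} if it has valuation $1$ at $w$ and valuation $0$ at all the other primes of $E$ over $\ell$. For a number field $L$, a \defi{monomial} $\lambda\colon E^\times\to L^\times$ is a map $a\mapsto\prod_\tau\tau(a)^{e_\tau}$, where $\tau$ runs over the ring homomorphisms $E\to L$ and $e_\tau\in\ZZ$.

\section{Reduction to characters}\label{S:characters}

\subsection{Commutator subgroups}

Let $\rho_{A,\ell}$ be the $\ell$-adic component of $\rho_A$. Let $G_{A,\ell}\subseteq\GL_{2g,\QQ_\ell}$ be the Zariski closure of its image, with neutral component $G_{A,\ell}^\circ$. Denote their closures in $\GL_{2g,\ZZ_\ell}$ by $\calG_{A,\ell}$ and $\calG_{A,\ell}^\circ$. The open normal subgroup $W:=\rho_{A,\ell}^{-1}(G^\circ_{A,\ell}(\QQ_\ell))$ of $\pi_1(U)$ does not depend on $\ell$ \cite[Lemma~2.4]{Zyw19}. Put $M:=\rho_A(W)$.

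\begin{thm}[Zywina]\label{T:Zywina}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item For all large $\ell$, the group scheme $\calG_{A,\ell}^\circ$ is reductive and $[\calG_{A,\ell}(\ZZ_\ell):\rho_{A,\ell}(\pi_1(U))]$ is bounded independently of $\ell$. The same holds for an abelian variety over a number field.
\item The group $\Hg\cap M'$ is open in $\Hg$, and $H_u\supseteq M'$ for almost all $u\in U(K)$.
\item For some integer $b\geq1$, the group $M'$ is the product of an open subgroup of $\prod_{\ell\mid b}(G^\circ_{A,\ell})^\der(\QQ_\ell)$ with $\prod_{\ell\nmid b}\calG^\circ_{A,\ell}(\ZZ_\ell)'$.
\end{enumerate}
\end{thm}

Part (i) is in \cite[Theorem~3.1]{Zyw19}. Parts (ii) and (iii) are Lemmas~5.7--5.9 of that paper together with the proof of its Lemma~5.9; the hypothesis of those lemmas is verified in \cite[\S9]{Zyw19}.

\begin{lemma}\label{L:FAb}
Every open subgroup of $\Hg$ has finite abelianization.
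\end{lemma}
\begin{proof}
The group $\Hg$ is the closure of the topological monodromy group $\Gamma\subseteq\GL_{2g}(\ZZ)$. This group is finitely generated, and the neutral component $S$ of its Zariski closure is semisimple \cite[Corollaire~4.2.9]{Del71a}. The map $S^\scon(\QQ)\to S(\QQ)$ has finite kernel, and its cokernel is abelian of finite exponent. So the inverse image of $\Gamma$ in $S^\scon(\QQ)$ is finitely generated, is Zariski dense, and maps onto a subgroup of finite index of $\Gamma$. By strong approximation \cite[\S5]{Nor87}, its closure in $S^\scon(\AA_f)$ is compact and open.

Any compact open subgroup of $S^\scon(\AA_f)$ has finite abelianization, since the Lie algebra of $S$ is perfect and $S^\scon(\ZZ_\ell)$ is perfect for large $\ell$. An open subgroup of $\Hg$ contains a quotient of such a group with finite index, and the lemma follows.
\end{proof}

In particular, $B=\Hg/\Hg'$ is finite.

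\begin{lemma}\label{L:commutator}
We have $H_u\supseteq\Hg'$ for almost all $u\in U(K)$.
\end{lemma}
\begin{proof}
Use a bar for images in $H/M'$. By Theorem~\ref{T:Zywina}(ii), the normal subgroup $\overline{\Hg}$ of $\overline H$ is finite. The open subgroup $\overline M$ is abelian. Choose an open normal subgroup $J$ of $\overline H$ with $J\subseteq\overline M$ and $J\cap\overline{\Hg}=1$. Then $J$ is abelian and commutes with $\overline{\Hg}$.

By Theorem~\ref{T:Zywina}(ii) and Hilbert's irreducibility theorem, for almost all $u$ the group $H_u$ contains $M'$ and surjects onto the finite group $\overline H/J$. Take such a $u$ and any $h_1,h_2\in\overline{\Hg}$. There are $j_1,j_2\in J$ with $h_ij_i\in\overline{H_u}$, so $[h_1,h_2]=[h_1j_1,h_2j_2]$ lies in $\overline{H_u}$. Since $H_u\supseteq M'$, this gives $H_u\supseteq\Hg'$.
\end{proof}

\subsection{Kummer theory}\label{SS:Kummer}

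Let $K_\infty$ be the fixed field of the kernel of $\Gal_K\to H/\Hg$. The group $\Gal_{K_\infty}$ acts trivially on $B$, and for all $u\in U(K)$ we have
\[
H_u\cap\Hg=\rho_{A_u}(\Gal_{K_\infty}).
\]

Let $\widetilde U\subseteq\AA^{n+1}_K-\{0\}$ be the inverse image of $U$. The forms $f_i$ define a morphism $f\colon\widetilde U\to\TT:=\Res_{E/K}\GG_m$. The variety $\widetilde U_\Kbar$ has trivial Picard group, and its units modulo constants are freely generated by the conjugates of the $f_i$. By Kummer theory, $f$ identifies the abelianization of $\pi_1(\widetilde U_\Kbar)$ with $\pi_1(\TT_\Kbar)=\varprojlim_N\TT[N]$. Hence $\pi_1(\TT)=\pi_1(\widetilde U)/\pi_1(\widetilde U_\Kbar)'$, and $\rho_A$ induces a homomorphism
\[
\bar\rho\colon\pi_1(\TT)\to H/\Hg'.
\]
Let $m$ be the exponent of $B$. Since $\pi_1(\widetilde U_\Kbar)\to\pi_1(U_\Kbar)$ is surjective, $\bar\rho$ gives a surjection $\TT[m]\to B$ of $\Gal_K$-modules. We define $\kappa$ to be the composition
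\[
\kappa\colon E^\times=\TT(K)\to H^1(K,\TT[m])\to H^1(K,B).
\]

Each $a\in E^\times$ gives a section of $\pi_1(\TT)\to\Gal_K$, unique up to conjugation by $\pi_1(\TT_\Kbar)$. Composing it with $\bar\rho$ and restricting, we obtain a well-defined homomorphism
\[
\beta_a\colon\Gal_{K_\infty}\to B.
\]
It is $\Gal_K$-equivariant, where $\Gal_K$ acts on the source by conjugation. If $a=f(\tilde u)$, then $\beta_a$ is induced by $\rho_{A_u}$. It then depends only on $u$, and its image is the image of $H_u\cap\Hg$ in $B$. The sections at $a$ and at $1$ differ by the Kummer cocycle of $a$. So on $\Gal_{K_\infty}$ we have
\begin{equation}\label{E:beta}
\beta_a=\beta_1+\kappa(a).
\end{equation}

Fix an isomorphism $\mu_m\cong\frac1m\ZZ/\ZZ$. Let $L\supseteq K(\mu_m)$ be a number field that splits $E$. Any $\chi\in B^\vee$ pulls back to a character of $\TT[m]$, which extends to an algebraic character of $\TT_L$. So there is a monomial $\lambda_\chi\colon E^\times\to L^\times$ such that
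\begin{equation}\label{E:monomial}
\chi\circ\kappa(a)|_{\Gal_L}\ \text{ is the Kummer character of }\ \lambda_\chi(a)^{1/m}\qquad\text{for all }a\in E^\times.
\end{equation}

\subsection{The groups \texorpdfstring{$\calN$ and $N_c$}{N and Nc}}\label{SS:definitions}

For $\chi\in B^\vee$, let $\calN_\chi$ be the group of $a\in E^\times$ for which $\chi\circ\kappa(a)$ vanishes on $\Gal_{K_\infty}$. Define
\[
\calX:=\{\chi\in B^\vee:[E^\times:\calN_\chi]<\infty\}\qquad\text{and}\qquad\calN:=\bigcap_{\chi\in\calX}\calN_\chi.
\]
Then $\calX$ is a $\Gal_K$-submodule of $B^\vee$ and $\calN$ has finite index in $E^\times$. Since $\beta_{f(\tilde u)}$ depends only on $u$, (\ref{E:beta}) shows that the class $c(u)$ of $f(\tilde u)$ modulo $\calN$ depends only on $u$.

Take $c\in E^\times/\calN$ and $a\in c$. By (\ref{E:beta}), the group
\[
\calX_c:=\{\chi\in\calX:\chi\circ\beta_a=0\}
\]
does not depend on $a$. It is stable under $\Gal_K$ since $\beta_a$ is equivariant. Let $N_c\subseteq\Hg$ be the common kernel of the characters in $\calX_c$. It is normal in $H$, and $\Hg/N_c$ is the finite abelian group dual to $\calX_c$.

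\section{Radicals in torsion fields}\label{S:radicals}

This section concerns a single abelian variety $A_0$ over a number field $L$. Set $\Omega:=L(A_{0,\tors})$. Fix a finite product $E$ of number fields, a monomial $\lambda\colon E^\times\to L^\times$ and an integer $m\geq1$.

\begin{thm}\label{T:radicals}
Let $\Sigma$ be the set of degree one primes $w$ of $E$ such that no $w$-simple $a\in E^\times$ satisfies $\lambda(a)\in\Omega^{\times m}$. If $\sum_{w\in\Sigma}1/N(w)$ converges, then $\lambda(E^\times)$ has finite image in $\Omega^\times/\Omega^{\times m}$.
\end{thm}

The way we combine Kummer theory with the Chebotarev density theorem is in the spirit of the support problem of Corrales-Rodrig\'a\~nez and Schoof \cite{CS97} and of Khare's work on abelian compatible systems \cite{Kha03}.

\subsection{Setup}

Replacing $L$ by a finite extension can only shrink $\Sigma$. It does not affect the conclusion, since only finitely many classes of $\Omega^\times/\Omega^{\times m}$ become trivial in a given finite extension of $\Omega$. We may thus assume that $L$ is totally imaginary and contains $\mu_m$. By Serre's independence theorem \cite{Ser13}, after a further finite extension we have
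\begin{equation}\label{E:independence}
\rho_{A_0}(\Gal_L)=\prod_\ell\Gamma_\ell,\qquad\text{where }\Gamma_\ell:=\rho_{A_0,\ell}(\Gal_L).
\end{equation}
By Theorem~\ref{T:Zywina}(i), there are an integer $i_0$ and a finite set $S$ of rational primes with $[\calG_{A_0,\ell}(\ZZ_\ell):\Gamma_\ell]\leq i_0$ for all $\ell\notin S$. Enlarge $S$ to contain the prime divisors of $m$ and the primes below the places of bad reduction of $A_0$. Put $e:=m\cdot i_0!$.

Choose a ray class field $L_1$ of $L$ such that each prime ideal $\q$ of $L$ that is not over $S$ and splits completely in $L_1$ has a generator $\varpi$ that is an $m$-th power at all places over $S$. Fix such a $\q$ and $\varpi$. We attach two objects to them.

The first is a Hecke character. Let $(\cdot,\cdot)_v$ be the $m$-th power Hilbert symbol of $L_v$, normalized so that $(\cdot,y)_v$ is the local component of the Kummer character of $y^{1/m}$. The monomial $\lambda$ extends to ideles, so for each prime $\ell$ we can define
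\[
h_\ell\colon(E\otimes\QQ_\ell)^\times\to\mu_m,\qquad a\mapsto\prod_{v\mid\ell}(\varpi,\lambda(a))_v.
\]
By Hilbert reciprocity, $h:=\prod_\ell h_\ell$ is a character of $(E\otimes\AA)^\times/E^\times$. We also record a consequence of Artin reciprocity. Let $S'$ be a finite set of rational primes not divisible by $\q$, and let $\psi\colon\Gal_L\to\mu_m$ be unramified outside $S\cup S'$, with local components $\psi_v$. Then
\begin{equation}\label{E:Artin}
\psi(\Frob_\q)^{-1}=\prod_{\ell\in S'}\prod_{v\mid\ell}\psi_v(\varpi).
\end{equation}

The second object is a finite scheme. Let $t$ be the Frobenius endomorphism of the reduction of $A_0$ modulo $\q$. The algebra $\QQ[t]$ is \'etale. Let $T$ be the Zariski closure of the group generated by $t$ in $\Res_{\QQ[t]/\QQ}\GG_m$. If $\q\nmid\ell$, the action on the Tate module identifies $t$ with $\rho_{A_0,\ell}(\Frob_\q)$ and identifies $T_{\QQ_\ell}$ with a subgroup of $G_{A_0,\ell}$. Define the finite $\QQ$-scheme
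\[
Y:=\{y\in T:y^e=t\}.
\]

\begin{lemma}\label{L:support}
For every prime $\ell$ with $Y(\QQ_\ell)\neq\emptyset$, we have $h_\ell=1$.
\end{lemma}
\begin{proof}
First take a degree one prime $w\notin\Sigma$ of $E$ over a prime $\ell$ with $Y(\QQ_\ell)\neq\emptyset$. Assume that $\ell$ is so large that $\ell\notin S$, $\q\nmid\ell$, $h$ is unramified over $\ell$, and $\ZZ_\ell[t]$ is the maximal order of $\QQ[t]\otimes\QQ_\ell$. We claim that $h$ is trivial on $E_w^\times$.

Choose a $w$-simple $a$ with $\lambda(a)\in\Omega^{\times m}$. The Kummer character of $\lambda(a)^{1/m}$ factors through $\rho_{A_0}$. By (\ref{E:independence}), it is a finite product $\prod_p\theta_p\circ\rho_{A_0,p}$ with characters $\theta_p\colon\Gamma_p\to\mu_m$. Set $\psi:=\theta_\ell\circ\rho_{A_0,\ell}$. This character is unramified outside $S\cup\{\ell\}$. The other factors are unramified at each $v\mid\ell$ and $\varpi$ is a unit there, so $\psi_v(\varpi)=(\varpi,\lambda(a))_v$. Now (\ref{E:Artin}) gives
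\[
h_\ell(a)=\theta_\ell(t)^{-1}.
\]
Take $y\in Y(\QQ_\ell)$. Since $y^e=t$, it is a unit of the maximal order $\ZZ_\ell[t]$ and hence lies in $\calG_{A_0,\ell}(\ZZ_\ell)$. So $y^{i_0!}\in\Gamma_\ell$, and $t$ is an $m$-th power in $\Gamma_\ell$. Therefore, $h_\ell(a)=1$. The claim follows because $a$ is $w$-simple and $h$ is unramified over $\ell$.

Now let $\ell$ be any prime with a point $y\in Y(\QQ_\ell)$, and let $w_0\mid\ell$ be a place of a factor $E_i$ of $E$. Since $Y$ is finite over $\QQ$, the subfield $k:=E_i(y)$ of $E_{w_0}$ is a number field. If $w'$ is a degree one prime of $k$ over $p$, then $Y(\QQ_p)\neq\emptyset$ and the prime of $E_i$ below $w'$ has degree one. By our assumption on $\Sigma$, the primes of $k$ over $\Sigma$ have Dirichlet density $0$. The claim thus shows that the finite order Hecke character $h\circ N_{k/E_i}$ of $k$ is trivial at a set of primes of Dirichlet density $1$. It is therefore trivial. Since $k$ has a place with completion $E_{w_0}$, we conclude that $h$ is trivial on $E_{w_0}^\times$.
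\end{proof}

\subsection{Proof of Theorem~\ref{T:radicals}}

Take any $a\in E^\times$. Choose a finite set $S'\supseteq S$ of primes outside which $\lambda(a)$ is a unit. Choose $N\geq1$ so divisible that for each $\ell\in S'$ and each $t\in\GL_{2\dim A_0}(\ZZ_\ell)$ with $t\equiv1\pmod N$, the power series $x\mapsto\exp(x\log t)$ converges on $e^{-1}\ZZ_\ell$.

Let $\q$ be any prime of $L$, not over $S'$, that splits completely in $L_1(A_0[N])$. Define $\varpi$, $h$, $t$, $T$ and $Y$ as above, and take $\ell\in S'$. A polynomial that vanishes on $T_{\QQ_\ell}$ vanishes at $\exp(x\log t)$ for all $x\in\ZZ$. By Strassmann's theorem, it does so for all $x\in e^{-1}\ZZ_\ell$. Hence $\exp(e^{-1}\log t)$ lies in $Y(\QQ_\ell)$, and $h_\ell=1$ by Lemma~\ref{L:support}. Applying (\ref{E:Artin}) to the Kummer character $\psi$ of $\lambda(a)^{1/m}$ gives
\[
\psi(\Frob_\q)^{-1}=\prod_{\ell\in S'}h_\ell(a)=1.
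\]
By the Chebotarev density theorem, $\lambda(a)^{1/m}$ lies in $L_1(A_0[N])\subseteq L_1\Omega$. The finite extension $L_1\Omega/\Omega$ does not depend on $a$, and the theorem follows. \qed

\section{Proof of Theorem~\ref{T:main}}\label{S:main proof}

We return to the notation of \S\ref{S:characters}.

\subsection{Sieving}

\begin{lemma}\label{L:sieve}
Let $\Sigma$ be a set of degree one primes of $E$ with $\sum_{w\in\Sigma}1/N(w)=\infty$. Then almost every $u\in U(K)$ has a representative $\tilde u$ such that $f(\tilde u)$ is $w$-simple for some $w\in\Sigma$.
\end{lemma}
\begin{proof}
We may assume that the primes in $\Sigma$ have large and distinct residue characteristics. Let $\Phi:=\prod_iN_{E_i/K}(f_i)$; it is a squarefree form over $K$. Take $w\in\Sigma$, belonging to the factor $E_i$ and lying over the primes $\p$ of $K$ and $\ell$ of $\QQ$. We have $E_w=K_\p=\QQ_\ell$. Represent $u$ by a vector $\tilde u$ that is primitive at every prime over $\ell$. Then $f(\tilde u)$ is $w$-simple provided that
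\begin{itemize}
\item $f_i(\tilde u)\equiv0\pmod w$ and $\Phi(\tilde u)\not\equiv0\pmod{\p^2}$,
\item $\Phi(\tilde u)$ is a unit at the other primes of $K$ over $\ell$.
\end{itemize}
Modulo $w$, the form $f_i$ is a geometrically irreducible simple factor of $\Phi$. By the Lang--Weil estimates, $(1+o(1))\ell^{n-1}$ points of $\PP^n(\FF_\ell)$ lie on $f_i=0$ and are smooth on $\Phi=0$. A proportion $1-1/\ell$ of their lifts modulo $\p^2$ satisfy the first condition. The second condition holds for a proportion $1-O(1/\ell)$ of the residue classes.

The points of $\PP^n(K)$ are equidistributed modulo any fixed non-zero ideal \cite{Pey95}. So the conditions for $w$ hold with density $\delta_w=(1+o(1))/N(w)$, and the conditions for finitely many $w$ are independent. The set of $u$ that fail for all $w$ thus has upper density at most $\prod_{w\in\Sigma}(1-\delta_w)=0$.
\end{proof}

\begin{lemma}\label{L:zero}
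If $\chi\in B^\vee-\calX$, then $\chi\circ\beta_{f(\tilde u)}\neq0$ for almost all $u\in U(K)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{T:Zywina}(ii), there is a $u_0\in U(K)$ with $H_{u_0}$ open in $H$. Take $L$ and $\lambda_\chi$ as in (\ref{E:monomial}), with $L/K$ Galois. Let $A_0:=(A_{u_0})_L$ and $\Omega:=L(A_{0,\tors})$. The field $\Omega$ contains $K_\infty$, and $\Gal(\Omega/LK_\infty)$ is isomorphic to an open subgroup of $\Hg$. By Lemma~\ref{L:FAb}, only finitely many characters of $\Gal_{K_\infty}$ vanish on $\Gal_\Omega$. Since $\chi\notin\calX$, it follows that $\lambda_\chi(E^\times)$ has infinite image in $\Omega^\times/\Omega^{\times m}$. So the set $\Sigma$ of Theorem~\ref{T:radicals} satisfies $\sum_{w\in\Sigma}1/N(w)=\infty$.

We may assume that $\chi\circ\beta_{a_0}=0$ for some $a_0\in E^\times$. Remove from $\Sigma$ the primes over the finitely many $\ell$ at which $a_0$ is not a unit. By Lemma~\ref{L:sieve}, for almost all $u$ we can choose $\tilde u$ so that $a:=f(\tilde u)/a_0$ is $w$-simple for some $w\in\Sigma$. Then $\lambda_\chi(a)\notin\Omega^{\times m}$. By (\ref{E:beta}), we have $\chi\circ\beta_{f(\tilde u)}=\chi\circ\kappa(a)$, and this is non-zero on $\Gal_\Omega$.
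\end{proof}

\subsection{End of the proof}

Take $u\in U(K)$. The characters of $B$ that vanish on $H_u\cap\Hg$ are those with $\chi\circ\beta_{f(\tilde u)}=0$. They always include $\calX_{c(u)}$, which proves (i). By Lemma~\ref{L:zero} and the finiteness of $B$, there are no others for almost all $u$. By Lemma~\ref{L:commutator}, we also have $H_u\supseteq\Hg'$ for almost all $u$. When both hold, $H_u\cap\Hg=N_{c(u)}$. This proves (ii). \qed

\subsection{Proof of Corollary~\ref{C:potential}}

Put $C_A:=|\calX|$. It is divisible by each $[\Hg:N_c]=|\calX_c|$. The characters $\chi\circ\beta_a$ with $\chi\in\calX$ and $a\in E^\times$ are finite in number, so they all vanish on $\Gal_{K_1K_\infty}$ for some finite extension $K_1/K$.

Given $K'$, consider the Weil restriction of $A_{K'}$ along $U_{K'}\to U$. Its representation has the same kernel as $\pi_1(U)\to H\times\Gal(K'/K)$. So passing to this abelian scheme does not change $\Hg$ or $\kappa$; it replaces $K_\infty$ by $K'K_\infty$ and each $\beta_a$ by its restriction. The group $\calX$ is unchanged since $K'K_\infty/K_\infty$ is finite, and now $\calX_c=\calX$ for every $c$. The index of the fiber at $u$ becomes
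\[
[\Hg:\rho_{A_u}(\Gal_{K'K_\infty})]=[\rho_A(\pi_1(U_{K'})):\rho_{A_u}(\Gal_{K'})].
\]
The corollary follows from Theorem~\ref{T:main}. \qed

\section{Proof of Theorem~\ref{T:formula}}\label{S:formula proof}

Fix notation as in \S\ref{SS:computing}. Our hypothesis says that $G^\circ_{A,\ell}=G_{\QQ_\ell}$ for all $\ell$.

Let $X$ be a $\Gal_\QQ$-module that is finitely generated over $\ZZ$. For $z\in H^1(\QQ,X^\vee)$ and $x\in X$, we write $\langle z,x\rangle$ for the character $\sigma\mapsto z(\sigma)(x)$ of the stabilizer of $x$. Conjugation by $\tau\in\Gal_\QQ$ takes $\langle z,x\rangle$ to $\langle z,\tau x\rangle$. The characters $\langle z,\mu\rangle|_{\Gal_F}$ with $z\in H^1(\QQ,P^\vee)$ form a group. It is the character group of $\Gal(F^\mu/F)$ for an abelian extension $F^\mu$ of $F$.

\subsection{The field of constants}

Let $h$ be the homomorphism defining the Hodge structure of the generic fiber, and let $\operatorname{Sh}$ be the Shimura variety of $(G,h)$ at infinite level. Set $\pi(G):=G(\AA)/G(\QQ)G^\scon(\AA)$. Let $G(\RR)_+$ be the inverse image of the identity component of the real adjoint group, and put $G(\QQ)_+:=G(\QQ)\cap G(\RR)_+$. By \cite[\S2.1 and \S2.6]{Del79}, see also \cite[\S3]{CM20}, the connected components of $\operatorname{Sh}_\CC$ form a torsor under the profinite abelian group
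\[
\Pi:=G(\AA_f)/\overline{G(\QQ)_+}=\pi_0\pi(G)/\pi_0(G(\RR)_+),
\]
and $\Gal_F$ acts on them through a homomorphism $r\colon\Gal_F\to\Pi$.

\begin{lemma}\label{L:reciprocity}
The fixed field of the kernel of $r$ is $F^\mu$.
\end{lemma}
\begin{proof}
We first show that $G(\RR)_+$ is connected. It is generated by the identity component of $G(\RR)$ and by $Z(\RR)$, where the connected algebraic group $Z$ is the centralizer of $h$. The multiplier $\nu$ of a polarization is positive on $Z(\RR)$, since this group scales a positive definite form. The kernel $Z^1$ of $\nu|_Z$ is compact, and it is connected because the Hodge cocharacter splits $\nu$ over $\CC$. So $Z(\RR)=\RR_{>0}\cdot Z^1(\RR)$ is connected. It follows that the characters of $\Pi$ are exactly the characters of finite order of $\pi(G)$.

We now recall Langlands' description of these characters. Choose a central extension $1\to R\to\widetilde G\to G\to1$ with $R$ a quasi-trivial torus and $\widetilde G^\der=G^\scon$. For the torus $T:=\widetilde G/G^\scon$, there is an exact sequence
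\[
0\to X_*(R)\to X_*(T)\to P\to0.
\]
We have $\pi(\widetilde G)=\pi(T)$ by Kneser's theorem and the Hasse principle for $G^\scon$, together with real approximation for $T$. So $\pi(G)$ is the cokernel of $\pi(R)\to\pi(T)$. Global duality for tori \cite[I, \S4]{Mil06} gives a surjection from $H^1(\QQ,X_*(T)^\vee)=H^2(\QQ,X^*(T))$ onto the characters of finite order of $\pi(T)$. It is functorial in $T$, and for a quasi-trivial torus it is the isomorphism of class field theory. Therefore, each $z\in H^1(\QQ,P^\vee)$ gives a character $\theta_z$ of $\Pi$, and every character of $\Pi$ arises in this way.

Since $H^1(F,X_*(R))=0$, we can lift $\mu$ to a cocharacter of $T$ defined over $F$. Its norm is a morphism $\Res_{F/\QQ}\GG_m\to T$. Deligne's reciprocity law \cite[\S2.4 and Th\'eor\`eme~2.6.3]{Del79} says that, up to sign, $r$ corresponds under class field theory to the induced map $\pi(\Res_{F/\QQ}\GG_m)\to\pi(T)\to\Pi$. By functoriality, $\theta_z\circ r=\pm\langle z,\mu\rangle$, and the lemma follows.
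\end{proof}

\begin{prop}\label{P:constants}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item We have $F^\mu\subseteq K_\infty$.
\item For a number field $L\supseteq KF$, the maximal abelian extension of $L$ in $LK_\infty$ is finite over $LF^\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\gamma\in\pi_1(U)$ with $\rho_A(\gamma)\in G(\AA_f)$, and represent it by an automorphism of $\CC$ over $K(U)$. We claim that $\gamma$ fixes $F$, and that it fixes $F^\mu$ if and only if $\rho_A(\gamma)\in\overline{G(\QQ)_+}$.

Let $V$ be the first rational homology group of the generic fiber. The automorphism $\gamma$ acts semilinearly on the de Rham realization $V\otimes\CC$ and preserves the Hodge filtration. It fixes the \'etale realizations of the $G$-invariant tensors. These tensors are absolute Hodge \cite{Del82}, so $\gamma$ fixes their de Rham realizations as well. Hence $\gamma$ acts as $1\otimes\gamma$ followed by an element of $G(\CC)$. The Hodge cocharacter and its $\gamma$-conjugate thus define $G(\CC)$-conjugate filtrations, so they are conjugate. This shows that $\gamma$ fixes $F$.

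The variety $\operatorname{Sh}$ embeds over $F$ in the Siegel modular variety \cite[1.15 and 5.4]{Del71b}. Its point $[h,1]$ classifies the generic fiber with its full level structure, and $\gamma$ sends this point to $[h,\rho_A(\gamma)]$. So $r(\gamma)$ is, up to sign, the class of $\rho_A(\gamma)$ in $\Pi$. The claim now follows from Lemma~\ref{L:reciprocity}. Part (i) follows too, since each element of $\Gal_{K_\infty}$ lifts to the kernel of $\rho_A$.

For (ii), take $W$ and $M$ to be the groups of \S\ref{S:characters} for $A_L\to U_L$. We have $M\subseteq G(\AA_f)$. Let $L^*$ be the maximal abelian extension of $L$ in $LK_\infty$. The map $W\to\Gal(L^*/L)$ has open image and factors through $M/M'$. By the claim, it suffices to show that $M'$ has finite index in $M_0:=M\cap\overline{G(\QQ)_+}$.

The group $M_0$ lies in the closure of the arithmetic group $G(\QQ)\cap\GL_{2g}(\ZZ)$. This arithmetic group has finite image in $G/G^\der$, since the real points of that torus are compact modulo the weight. It is therefore commensurable with the image of an arithmetic subgroup of $G^\scon(\QQ)$. So a subgroup of finite index of $M_0$ lies in the image of a compact open subgroup of $G^\scon(\AA_f)$. On the other hand, $G^\scon(\ZZ_\ell)$ is perfect for large $\ell$. Theorem~\ref{T:Zywina}(iii) and the Mumford--Tate conjecture then show that $M'$ contains the image of a compact open subgroup of $G^\scon(\AA_f)$. Thus $[M_0:M']$ is finite.
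\end{proof}

For admissible $\chi$ and $z\in H^1(K,B)=H^1(\QQ,\calI^\vee)$, the definitions give
\begin{equation}\label{E:Shapiro}
\chi\circ z=\langle z,1\otimes\chi\rangle=\langle j_\chi^*z,\mu\rangle\qquad\text{on }\Gal_{KF}.
\end{equation}
If $j_\chi^*z$ lifts to $H^1(\QQ,P^\vee)$, then this character vanishes on $\Gal_{K_\infty}$ by Proposition~\ref{P:constants}(i). In particular,
\begin{equation}\label{E:kernel}
\ker o_\chi\subseteq\calN_\chi.
\end{equation}

\subsection{The group \texorpdfstring{$\calX$}{X}}

Put $\TT_0:=\Res_{E/\QQ}\GG_m$. Under Shapiro's isomorphism, $\kappa$ is the Kummer map $\TT_0(\QQ)\to H^1(\QQ,\TT_0[m])$ followed by the map induced by a surjection $\TT_0[m]\to\calI^\vee$.

\begin{lemma}\label{L:admissible}
If $\chi\in\calX$, then $\chi$ is admissible and $o_\chi(E^\times)$ is finite.
\end{lemma}
\begin{proof}
Choose a finite Galois extension $L/\QQ$ that contains $KF(\mu_m)$ and splits $E$ and $P$. By Proposition~\ref{P:constants}(ii), there is a subgroup $\calN_0\subseteq\calN_\chi$ of finite index such that for $a\in\calN_0$, the character $\chi\circ\kappa(a)$ of $\Gal_L$ factors through $\Gal(LF^\mu/L)$. It is then the restriction of $\langle z_a,\mu\rangle$ for some $z_a\in H^1(\QQ,P^\vee)$. Taking conjugates gives
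\begin{equation}\label{E:conjugates}
\langle\kappa(a),\alpha(1\otimes\chi)\rangle=\langle z_a,\alpha\mu\rangle\qquad\text{on $\Gal_L$, for all $\alpha\in\ZZ[\Gal_\QQ]$ and $a\in\calN_0$.}
\end{equation}

Take any non-zero $y\in\calI$. On $\Gal_L$, the character $\langle\kappa(a),y\rangle$ is the Kummer character of the $m$-th root of a monomial $\prod_\tau\tau(a)^{e_\tau}$ in which some $e_\tau$ is not divisible by $m$. If $\ell$ splits completely in $L$, a prime of $L$ over $\ell$ pulls back to distinct primes $w$ of $E$ under the different $\tau$. So the character is ramified over $\ell$ for a suitable $w$-simple $a$. Hence $a\mapsto\langle\kappa(a),y\rangle|_{\Gal_L}$ has infinite image, and it cannot vanish on $\calN_0$. By (\ref{E:conjugates}), $\alpha\mu=0$ therefore implies $\alpha(1\otimes\chi)=0$. This says that $\chi$ is admissible.

Now (\ref{E:conjugates}) shows that for $a\in\calN_0$, the class $j_\chi^*\kappa(a)$ differs from the image of $z_a$ by an element of the finite group $H^1(\Gal(L/\QQ),\Lambda^\vee)$. So $o_\chi(\calN_0)$ is finite, and hence so is $o_\chi(E^\times)$.
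\end{proof}

\begin{lemma}\label{L:Sha}
If $\chi$ is admissible and $o_\chi(E^\times)$ is finite, then $o_\chi(E^\times)\subseteq\Sha^2(\QQ,Q^\vee)$.
\end{lemma}
\begin{proof}
The definition of $o_\chi$ gives, functorially in a field $k\supseteq\QQ$, a homomorphism $o_k\colon\TT_0(k)\to H^2(k,Q^\vee)$ that kills $m$-th powers. A class in $H^2(\QQ,Q^\vee)$ is trivial at all but finitely many places, and $E^\times$ is dense in $\TT_0(\QQ_p)$. So our assumption implies that $o_{\QQ_p}=0$ for all large $p$.

Now take any place $p\leq\infty$ and any $\xi\in\Hom(Q^\vee,\mu_\infty)$ fixed by $\Gal_{\QQ_p}$. Then $\xi$ is defined over a number field $k\subseteq\QQ_p$. The formula
\[
a\mapsto\sum_v\inv_v\big(\xi_*o_{k_v}(a_v)\big)
\]
defines a character of finite order of the ideles of $E\otimes k$; at all but finitely many $v$, the local term vanishes on units because it comes from unramified cohomology. This character is trivial on $(E\otimes k)^\times$ by the reciprocity law for the Brauer group. Its local components vanish over all but finitely many degree one primes of $k$, so it is trivial. Since $k$ has a place with completion $\QQ_p$, we obtain $\xi_*o_{\QQ_p}=0$. As $\xi$ was arbitrary, local duality gives $o_{\QQ_p}=0$.
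\end{proof}

\subsection{End of the proof}

By Lemmas~\ref{L:admissible} and \ref{L:Sha}, every $\chi\in\calX$ is admissible with $o_\chi(E^\times)\subseteq\Sha^2(\QQ,Q^\vee)$. The converse follows from (\ref{E:kernel}) and the finiteness of $\Sha^2(\QQ,Q^\vee)$. Since $C_A=|\calX|$, this and (\ref{E:kernel}) prove (i). Part (ii) follows from (i) and Theorem~\ref{T:main}.

Suppose that $Q=0$. Then $\calX$ is the group of admissible characters. By Theorem~\ref{T:main}, the minimum in (ii) is the number of $\chi\in\calX$ that vanish on $H_u\cap\Hg$, for any fixed $u\in U(K)$. The image of $H_u\cap\Hg$ in $B$ is a submodule. So if $\chi$ vanishes on $H_u\cap\Hg$, then $H_u\cap\Hg\subseteq J_\chi$, and the image of $H_u$ in $H/J_\chi$ splits the extension. Conversely, a splitting gives a homomorphism $\Gal_K\to H/\Hg\to H/J_\chi$ that is trivial on $\Gal_{K_\infty}$. It differs from $\rho_{A_u}$ modulo $J_\chi$ by a cocycle $z$ with values in $B_\chi:=\Hg/J_\chi$. The map $j_\chi$ takes values in the module induced from $B_\chi^\vee$, so (\ref{E:Shapiro}) holds with $B$ replaced by $B_\chi$. Since $\Lambda=P$, the character $\chi\circ z$ vanishes on $\Gal_{K_\infty}$. Thus $\chi$ vanishes on $H_u\cap\Hg$, which proves (iii).

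Finally, if $\chi\neq0$ is admissible, then $\Gal_F$ fixes $1\otimes\chi$ and hence lies in $\Gal_K$. So $\calX=0$ when $K\not\subseteq F$, and (iv) follows from Theorem~\ref{T:main}. \qed

\section{Proof of Theorem~\ref{T:examples}}\label{S:examples proof}

Let $K=\QQ(\sqrt3,\sqrt{D})$ with $D=13\cdot17\cdot43$. Put $(d_1,d_2,d_3):=(13,17,221)$, $\delta_i:=\sqrt{-d_i}$ and $L_i:=K(\delta_i)$. The field $L:=L_1L_2L_3=K(\sqrt{-1},\sqrt{13},\sqrt{17})$ has degree $8$ over $K$. We need three local facts.
\begin{enumerate}[(a)]
\item For each prime $p$, at least one $d_i$ is a square in $\QQ_p$.
\item The primes of $K$ over $2$, $13$ and $17$ split completely in $L$. Indeed, modulo squares in $\QQ_2$ we have $17\sim1$, $-1\sim D$ and $13\sim-3$. For $p\in\{13,17\}$, the numbers $-1$, $43$ and $221/p$ are squares in $\QQ_p$, so $p\sim D$.
\item Every square in $\QQ_p^\times$ is a norm from $K\otimes\QQ_p$, and a square unit is the norm of a unit. This follows from local class field theory since $\Gal(K/\QQ)$ has exponent $2$.
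\end{enumerate}

Let $\calN_i\subseteq K^\times$ be the group of norms from $K(\sqrt{d_i})$. By (a), all the local degrees of $K(\sqrt{13},\sqrt{17})/K$ are at most $2$. A result of Serre and Tate \cite[Exercise~5]{CF67} then says that
\begin{equation}\label{E:SerreTate}
\calN_1\calN_2\calN_3=\{a\in K^\times: a^2\text{ is a norm from }K(\sqrt{13},\sqrt{17})\}\quad\text{has index $2$ in $K^\times$.}
\end{equation}

\subsection{A compositum of class fields}

Each $L_i$ has four imaginary quadratic subfields $k$, and $L_i=Kk$ for each of them. Let $\Omega_i$ be the compositum of their maximal abelian extensions $k^\ab$, and put $\Omega:=\Omega_1\Omega_2\Omega_3$. These fields are Galois over $\QQ$ and contain $L$. Recall that the Artin map of a totally imaginary field is surjective on finite ideles, and that for an imaginary quadratic field $k$ its kernel on finite ideles is $k^\times$. In this section, $(\cdot,\cdot)_v$ is the quadratic Hilbert symbol of $K_v$.

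\begin{lemma}\label{L:contained}
If $a\in\calN_i$, then $\sqrt a\in\Omega_i$.
\end{lemma}
\begin{proof}
Let $z$ be a finite idele of $L_i$ whose Artin symbol fixes $\Omega_i$. Then $N_{L_i/k}(z)\in k^\times$ for each of the four fields $k$, and so $N_{L_i/\QQ}(z)\in\QQ^\times$. With a bar denoting conjugation over $K$, we have
\[
\prod_kN_{L_i/k}(z)=(z/\bar z)^2\,N_{L_i/\QQ}(z)^2.
\]
So $(z/\bar z)^2$ lies in $L_i^\times$. It is a square at every finite place and hence equals $y^2$ for some $y\in L_i^\times$. The element $y\bar y$ is totally positive with square $1$. Thus $y\bar y=1$, and $y=b/\bar b$ for some $b\in L_i^\times$.

Replacing $z$ by $z/b$, we may assume that $(z/\bar z)^2=1$. For each finite place $v$ of $K$, we then have $z_v/\bar z_v=\bar z_v/z_v\in K_v$ and so $\bar z_v=\pm z_v$. Hence $z_v$ lies in $K_v^\times$ or $\delta_iK_v^\times$, and $z_v\bar z_v$ is $1$ or $d_i$ modulo squares. The Artin symbol of $z$ multiplies $\sqrt a$ by $\prod_{v\nmid\infty}(z_v\bar z_v,a)_v$. Every factor is $1$ since $a\in\calN_i$.
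\end{proof}

\begin{lemma}\label{L:not contained}
There is an $a\in K^\times$ with $\sqrt a\notin\Omega$.
\end{lemma}
\begin{proof}
Put $\omega:=2+\delta_1$, so that $\omega\bar\omega=17$. For each prime $p$, use (c) to choose $y\in(K\otimes\QQ_p)^\times$ of norm $17^{-2}$, with $y$ a unit if $p\neq17$. Using (a), define finite ideles $z_i$ of $L_i$ by the following components over $p$, where $s\in\QQ_p$:
\[
(z_1,z_2,z_3)_p:=\begin{cases}
(\omega/s,\ 1,\ 1)&\text{if }17=s^2,\\
(\omega\delta_1/s,\ 1,\ 1)&\text{if $17$ is not a square and }221=s^2,\\
(y\omega,\ y\delta_2,\ y\delta_3/s)&\text{if $17$ is not a square and }13=s^2.
\end{cases}
\]
The three ideles have the same norm $\eta$ to $K$. It is $1$ in the first two cases and $17y^2$ in the third.

Let $k$ be an imaginary quadratic subfield of $L_i$. The norm $N_{L_i/k}$ restricts to $N_{K/\QQ}$ on $K\otimes\QQ_p$, and it sends $\delta_i$ to $d_i^2$. In all three cases, we find that
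\begin{equation}\label{E:global norms}
N_{L_1/k}(z_1)=N_{L_1/k}(\omega)/17^2,\qquad N_{L_2/k}(z_2)=1,\qquad N_{L_3/k}(z_3)=1.
\end{equation}

We claim that there is a finite idele $z$ of $L$ with $N_{L/L_i}(z)=z_i$ for $i=1,2,3$. The three norms give a morphism from $\Res_{L/K}\GG_m$ to the $K$-torus of triples with equal norm to $K$. Over $L$, this morphism sends a $2\times2\times2$ array $(x_{ijl})$ to the products over its six faces. It has a homomorphic section over $L$. Indeed, given face products $(\alpha_i,\alpha_i')$ with $\alpha_i\alpha_i'=\nu$, take
\[
x_{100}=\alpha_1',\quad x_{010}=\alpha_2',\quad x_{001}=\alpha_3',\quad x_{000}=\nu/(\alpha_1'\alpha_2'\alpha_3'),
\]
and set the other entries equal to $1$. So the morphism is surjective and its kernel is a torus split by $L$. By (b), it is surjective on $K_v$-points when $v$ divides $2\cdot13\cdot17$. At any other finite place $v$, the extension $L/K$ is unramified and the $z_i$ are units. There, Lang's theorem and Hensel's lemma give a lift that is a unit. This proves the claim.

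By (\ref{E:global norms}), the Artin symbol of $z$ fixes $\Omega$. Suppose that it also fixes $\sqrt a$ for every $a\in K^\times$. Then $\eta=N_{L/K}(z)$ is the product of an element $b\in K^\times$ with the square of an idele. So the degree one primes of $K$ at which $b$ is not a square are exactly those at which $13$ is a square and $17$ is not. These primes have density $1/4$. This is a contradiction, since the density must be $0$ or $1/2$.
\end{proof}

Combining the two lemmas with (\ref{E:SerreTate}), we have
\begin{equation}\label{E:square roots}
\{a\in K^\times:\sqrt a\in\Omega\}=\calN_1\calN_2\calN_3.
\end{equation}

\subsection{The families}

Let $k$ be an imaginary quadratic field. An elliptic curve with complex multiplication by the maximal order of $k$, equipped with a full level structure, gives a point in the tower of fine modular curves of level divisible by $3$. By the theory of complex multiplication \cite[Chapters~5 and~6]{Shi71}, this point generates $k^\ab$ over $k$. The fiber of the universal curve at level $3$ is thus an elliptic curve over a finite extension of $k$ whose torsion field is $k^\ab$. Its Weil restriction to $\QQ$ also has torsion field $k^\ab$. Taking products, we obtain abelian varieties $A_0$ and $A_1$ over $\QQ$ with torsion fields $\Omega$ and $\Omega_1$, respectively.

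(i) Let $t$ be the coordinate on $U=\GG_{m,K}$. Let $A\to U$ be the product of $A_0$ with its quadratic twist by $t$. The torsion field of the generic fiber is $\Omega(\sqrt t)$, and that of $A_u$ is $\Omega(\sqrt u)$. So $K_\infty=\Omega$, $|\Hg|=2$ and
\[
[H:H_u]=2/[\Omega(\sqrt u):\Omega].
\]
The formula for the index follows from (\ref{E:square roots}) and (\ref{E:SerreTate}). Multiplication by a fixed element of $K^\times-\calN_1\calN_2\calN_3$ interchanges the two cases, and it changes heights by a bounded factor. The number of points of height at most $x$ is asymptotic to a constant times a power of $x$, so both cases have positive lower density.

(ii) Take the Weil restriction from $K$ to $\QQ$ of the family in (i). Its base $\Res_{K/\QQ}\GG_m$ is open in $\AA^4_\QQ\subseteq\PP^4_\QQ$, and its rational points are the $u\in K^\times$. Now $K_\infty=\Omega$ and $|\Hg|=16$. The torsion field of the fiber at $u$ is generated over $\Omega$ by the square roots of the four conjugates of $u$. The group (\ref{E:square roots}) has index $2$ and is stable under $\Gal(K/\QQ)$, so these square roots all generate the same extension of $\Omega$. The index is thus $16$ if $u\in\calN_1\calN_2\calN_3$, and $8$ otherwise. Multiplication by an element of $K^\times$ extends to a linear automorphism of $\PP^4_\QQ$, so both cases have positive lower density as before.

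(iii) Use the construction in (i) with $A_1$ in place of $A_0$. Then $H_u\neq H$ exactly when $\sqrt u\in\Omega_1$. For a prime $p$, choose $y\in(K\otimes\QQ_p)^\times$ of norm $13^{-2}$. The idele of $L_1$ equal to $y\delta_1$ over $p$, and to $1$ elsewhere, has norm $1$ to each imaginary quadratic subfield. Its Artin symbol therefore fixes $\Omega_1$, and it multiplies $\sqrt u$ by $\prod_{v\mid p}(13,u)_v$. So $\sqrt u\notin\Omega_1$ whenever $u$ is $w$-simple for a degree one prime $w$ of $K$ that is inert in $K(\sqrt{13})$. By Lemma~\ref{L:sieve}, we have $H_u=H$ for almost all $u$.

On the other hand, $H_u\neq H$ for all $u\in\calN_1$ by Lemma~\ref{L:contained}. Fix a small $\epsilon>0$. There are $\gg x^4/\log x$ prime ideals of $K$ of norm at most $\epsilon x^4$ that are norms of principal prime ideals of $K(\sqrt{13})$. After multiplying by the square of a unit, each has a generator in $\calN_1$ whose conjugates all have absolute value at most $x$. The ratios of these generators give $\gg x^8/(\log x)^2$ elements of $\calN_1$ of height at most $x$. \qed

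\end{document}
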